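# Period Piece for arbitrary sets of periods

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a set $\Lambda$ of cycle lengths and a set $\Sigma$ of permutations, Period Piece$(\Lambda,\Sigma)$ asks whether a digraph is the interaction graph of a Boolean network whose limit cycles with lengths in $\Lambda$ form a permutation in $\Sigma$. Bridoux, Gadouleau, Kutner and Richard proved that this problem is NEXPTIME-complete when $\Lambda$ and $\Sigma$ are finite and non-empty.

We determine exactly which sets $\Lambda$ this hardness extends to. The problem is NEXPTIME-hard for all non-empty finite $\Sigma$ if and only if $\Lambda$ omits at least one positive integer. In that case $\Sigma$ may even be infinite, provided its members have boundedly many cycles. We also show that deciding whether a digraph carries a network all of whose limit cycles are fixed points is NEXPTIME-complete.

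The exception comes from nilpotent networks. Every strong digraph with $n$ vertices and more than $n+\log_2 n$ arcs carries one. It follows, unconditionally, that the corresponding problem is not EXPTIME-hard. By contrast, asking for exactly 256 periodic points, all fixed, is NEXPTIME-complete, and it is PSPACE-complete for bounded in-degree.

## 1 Introduction

### 1.1 Background

A *Boolean network* is a map $f:\{0,1\}^V\to\{0,1\}^V$. Its *interaction graph* has an arc $u\to v$ when the local function $f_v$ depends on $x_u$. In applications this digraph is often known while $f$ is not, so one asks which long-term behaviours it allows. Robert [R80] showed that an acyclic interaction graph forces $f$ to be *nilpotent*, that is, to have a single periodic point.

One line of work looks for structural answers. Gadouleau and Richard [GR16] asked which digraphs carry a nilpotent network. They reduced the question to strong digraphs and gave sufficient conditions, such as having a primitive spanning strict subgraph. Finding a characterization, or a polynomial algorithm, is Problem 7 of the survey [G20].

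A second line studies complexity. It began with fixed points and signed digraphs [BDPR22]. For unsigned digraphs, Bridoux, Gadouleau, Kutner and Richard [BGKR26] proved that the existence of a network with a unique fixed point (UFP) is NEXPTIME-complete, and $\mathrm{NP}^{\mathrm{NP}}$-complete for bounded in-degree. Their main theorem extends this to the Period Piece problems, for finite sets of cycle lengths. To our knowledge it is the strongest earlier result.

### 1.2 Contributions

**Period Piece.** A digraph $G$ is *$\phi$-dynamic* if it is the interaction graph of a network with property $\phi$. Let $\Lambda$ be a non-empty subset of $\mathbb N^*=\{1,2,\dots\}$. Let $S_\Lambda$ be the set of permutations of non-empty finite sets whose cycle lengths all lie in $\Lambda$, and let $\Sigma\subseteq S_\Lambda$. A network is *Period Piece$(\Lambda,\Sigma)$* if its restriction to the periodic points with period in $\Lambda$ is conjugate to a member of $\Sigma$.

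> **($d$-)Period Piece$(\Lambda,\Sigma)$**
> **Input:** a digraph $G$ (of maximum in-degree at most $d$).
> **Question:** is $G$ Period Piece$(\Lambda,\Sigma)$-dynamic?

Theorem 2 of [BGKR26] assumes that $\Lambda$ and $\Sigma$ are finite. We replace the assumption on $\Lambda$ by a necessary and sufficient one, and weaken the assumption on $\Sigma$. Call $\Sigma$ *bounded* if its members have at most $K$ cycles each, for some $K$.

**Theorem 1.** *For every non-empty $\Lambda\subseteq\mathbb N^*$, the following are equivalent.*

1. *$\Lambda\neq\mathbb N^*$.*
2. *Period Piece$(\Lambda,\Sigma)$ is NEXPTIME-hard for every non-empty finite $\Sigma\subseteq S_\Lambda$.*
3. *Period Piece$(\Lambda,\Sigma)$ is NEXPTIME-hard for every non-empty bounded $\Sigma\subseteq S_\Lambda$.*

*When they hold, $d$-Period Piece$(\Lambda,\Sigma)$ is $\mathrm{NP}^{\mathrm{NP}}$-hard for all such $\Sigma$ and all $d\ge2$.*

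Hardness becomes NEXPTIME-completeness when $\Lambda$ and $\Sigma$ are efficiently decidable (Section 3). New complete problems include:

- "exactly one limit cycle is not a fixed point";
- "exactly $k$ limit cycles have odd length", for $k\ge1$;
- "one fixed point, and all other limit cycles have length $m$", for $m\geq2$.

**Convergence.** The proof also settles the case where long limit cycles are forbidden altogether. For $k=1$ below, the property is that every orbit reaches a fixed point.

**Theorem 2.** *For every $k\geq1$, it is NEXPTIME-complete to decide whether a digraph is the interaction graph of a network whose limit cycles all have length at most $k$.*

**The exceptional set.** Let $\mathrm{id}_k$ be the identity on $k$ elements. We write Nilpotent for Period Piece$(\mathbb N^*,\{\mathrm{id}_1\})$.

**Theorem 3.** *Every strong digraph with $n$ vertices and more than $n+\log_2n$ arcs is nilpotent-dynamic. Nilpotent is in PSPACE and is not EXPTIME-hard.*

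The last assertion uses no complexity assumption. For $\Lambda=\mathbb N^*$ the answer depends on $\Sigma$, and the bounded in-degree problem can exceed the $\mathrm{NP}^{\mathrm{NP}}$ bound of [BGKR26], unless that class equals PSPACE.

**Theorem 4.** *Period Piece$(\mathbb N^*,\{\mathrm{id}_{256}\})$ is NEXPTIME-complete, and $d$-Period Piece$(\mathbb N^*,\{\mathrm{id}_{256}\})$ is PSPACE-complete for all $d\ge2$.*

We do not classify all $\Sigma$ for $\Lambda=\mathbb N^*$, and we do not decide whether Nilpotent is in P. We also leave open the exact complexity of the bounded in-degree problem for infinite $\Lambda\ne\mathbb N^*$.

**Comparison with the finite case.** The reduction of [BGKR26] hides unwanted limit cycles by making their lengths large powers of two. This cannot work if, say, $\Lambda$ contains all even numbers. We distinguish two cases.

If every integer has a multiple outside $\Lambda$, we modify their UFP instances so that all unwanted cycles have one prescribed length. Otherwise $\Lambda$ contains all multiples of some $L$. We then use a new reduction, independent of UFP, whose negative instances force limit cycles of length divisible by $L$.

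## 2 Preliminaries

### 2.1 Definitions and notations

Digraphs may have loops, and $\Delta^-(G)$ is the maximum in-degree. The set of networks with interaction graph $G$ is $F(G)$. Bits are added modulo 2, and $[P]$ is the truth value of $P$. Reductions are polynomial-time many-one.

A *trajectory* of $f$ is a sequence $(x(t))_{t\in\mathbb Z}$ with $x(t+1)=f(x(t))$. Trajectories are periodic, and they correspond to periodic points through $x(0)$. A vertex set $I$ is *closed* if it contains the in-neighbors of its vertices. Then $f$ restricts to a network on $I$, and two elementary facts hold.

- **(P1)** Every limit cycle of the restriction is the projection of a limit cycle of $f$, whose length is a multiple of its own.
- **(P2)** If $G-I$ is acyclic, every trajectory of the restriction extends uniquely to a trajectory of $f$, with the same period.

An *initial loop* is a vertex $v$ whose only in-neighbor is itself. It is *positive* if $f_v=x_v$; otherwise $f_v=\neg x_v$.

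We use contexts as in [BGKR26]. Let $C$ be a strong component that is a cycle, and fix the values of its outside in-neighbors. Each local function on $C$ becomes either a constant or the value of the predecessor plus some $\alpha_v$. The cycle is *cut* in this context if one of these functions is constant. It then has a single periodic point.

If $C$ is not cut, it permutes its $2^{|C|}$ configurations. It is *positive*, with two fixed points, if $\sum\alpha_v=0$. It is *negative*, with no fixed point, if $\sum\alpha_v=1$.

### 2.2 Basic results

The following lemma adds a switch to a construction of [BGKR26].

**Lemma 5.** *For every permutation $\sigma$ of $\{1,\dots,k\}$ there is a digraph $W_\sigma$ with $\Delta^-\le2$, a source $e$ of it, and local functions for its other vertices, with the following property. If $x_e$ is held at 1, the periodic part is conjugate to $\sigma$. If $x_e$ is held at 0, there is a single periodic point.*

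*Proof.* Take register vertices $1,\dots,k$. Add an acyclic circuit of fan-in at most 2 whose output $\psi$ is 1 exactly when $x_e=1$ and the register contains a single 1. Insert copy vertices so that all paths from inputs to $\psi$ have the same length. Put
$$f_1=\neg x_\psi\lor x_{\sigma^{-1}(1)},\qquad f_i=x_\psi\land x_{\sigma^{-1}(i)}\quad(i\neq1).$$
The register is permuted when $x_\psi=1$, and is reset to $10\dots0$ when $x_\psi=0$.

If $x_e\equiv0$, then $x_\psi\equiv0$ and there is one trajectory. Suppose $x_e\equiv1$. A register of weight one keeps that weight, and any other weight triggers a later reset. So in a trajectory the weight is always one, $x_\psi\equiv1$, and the 1 moves according to $\sigma$. The history of the register determines the rest of the trajectory. ∎

## 3 Complexity upper bounds

**Proposition 6.** *Suppose that "$\ell\in\Lambda$" is decidable in time polynomial in $\ell$, and conjugacy to a member of $\Sigma$ in time polynomial in the degree. Then Period Piece$(\Lambda,\Sigma)$ is in NEXPTIME. If $\Sigma$ is finite, $d$-Period Piece$(\mathbb N^*,\Sigma)$ is in PSPACE.*

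*Proof.* For the first claim, guess the table of $f$, check its interaction graph and list its limit cycles. For the second, the local truth tables have polynomial total size, so we can enumerate all networks. Periodic points can be enumerated in polynomial space, and only boundedly many need to be stored. ∎

The first argument also gives the upper bound in Theorem 2.

## 4 Limit cycles of a prescribed length

A digraph is *loop-to-cycle* [BGKR26] if it satisfies three conditions. Its initial strong components are trivial or loops. Its terminal strong components are trivial or cycles of length at least 2, called *terminal cycles*. All other strong components are trivial.

**Theorem 7** ([BGKR26, Sections 8 and 9]). *UFP is NEXPTIME-hard on loop-to-cycle digraphs whose terminal cycles have length at most 4. It is $\mathrm{NP}^{\mathrm{NP}}$-hard on such digraphs with $\Delta^-\le2$.*

The bound 4 is read off their reductions: each terminal cycle comes from an odd-constraint $(A,B)$ with $|B|\le3$, and has length $|B|+1$.

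**Theorem 8.** *Fix a positive multiple $m$ of 16. From a digraph $G$ as in Theorem 7 one can construct in polynomial time a digraph $G^{(m)}$, with $\Delta^-(G^{(m)})\le\max(2,\Delta^-(G))$, such that:*

*(a) if $G$ is UFP-dynamic, some network in $F(G^{(m)})$ has a unique fixed point and all its other limit cycles have length $m$;*

*(b) if $G^{(m)}$ is UFP-dynamic, so is $G$;*

*(c) the length of every limit cycle of every network in $F(G^{(m)})$ divides $(2^{m+1})!$.*

*Proof.* Let $r=m/8$, which is even. In each terminal cycle $C$, of length $c$, choose an arc $u\to v$. Replace it by a path $u\to w_1\to\dots\to w_N\to v$ with $N=8(r-1)-c$, and add the arcs $u\to w_{1+8j}$ for $1\le j\le r-2$.

Let $I$ be the closed set of vertices of $G$ outside the terminal cycles. By a context we mean a fixed point of the restriction to $I$.

(a) Let $f\in F(G)$ have a unique fixed point, with context $z^*$. Its initial loops are positive. Every terminal cycle is cut in $z^*$, and in every other context some terminal cycle is negative. Let each $w_i$ compute the disjunction of its in-neighbors, and let $v$ read $w_N$ instead of $u$.

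In any trajectory, $x_I$ is a constant context by (P2). If $C$ is cut in it, the modified component is constant and uniquely determined. Otherwise
$$x_u(t)=\alpha+\bigvee_{i=1}^{r-1}x_u(t-8i),$$
where $\alpha=0$ if $C$ is positive and $\alpha=1$ if $C$ is negative. The sequence $x_u$ determines the rest of the component.

If $\alpha=0$, then $x_u$ is constant on each residue class modulo 8, so its period divides 8.

If $\alpha=1$, then along each such class $x_u$ repeats one 1 followed by $r-1$ zeros. Thus $m$ is a period, and $m$ consecutive values contain exactly eight ones. The least period is therefore $m/q$ with $q\mid8$. If $q>1$, then $m/2=8(r/2)$ is a period, which contradicts the pattern along a class. So the least period is $m$.

Hence $z^*$ carries one trajectory, which is constant. Every other trajectory has period exactly $m$.

(b) Let $f'\in F(G^{(m)})$ have a unique fixed point, with context $z^*$. For each $C$, holding $x_u$ constant gives $w_N$ a value $g_C(x_u)$. Define $f\in F(G)$ by keeping the local functions on $I$ and treating each $C$ as follows.

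- If $g_C$ is not constant, substitute $g_C(x_u)$ for $x_{w_N}$ in $f'_v$ and keep the other local functions. In every context, the component keeps its number of fixed points.
- If $g_C$ is constant, the modified component has exactly one fixed point in every context. Let each vertex of $C$ compute the conjunction of its predecessor and of the literals $[x_w\ne z^*_w]$ over its outside in-neighbors $w$. As $C$ is not an initial component, it is cut in $z^*$.

So $z^*$ extends to exactly one fixed point of $f$. In any other context, some component has no fixed point under $f'$. That component is of the first kind, so it has no fixed point under $f$ either.

(c) In any trajectory $x_I$ has period at most 2. A modified component has fewer than $m$ vertices. Together with the parity of the time, it evolves deterministically on at most $2^{m+1}$ states. ∎

## 5 Encoding clauses with cycles

A *test* on vertices $(w_1,\dots,w_s)$ consists of a new cycle $c_1\to\dots\to c_s\to c_1$ and the arcs $w_i\to c_i$. Each $f_{c_i}$ depends on the predecessor of $c_i$ for some value of $x_{w_i}$. So, whatever the local functions, some values of $x_{w_1},\dots,x_{w_s}$ leave the test uncut.

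Let $H$ be a digraph and $k\geq3$. Let $\Gamma$ be a set of clauses, each on between 2 and $k$ distinct vertices of $H$. The *$\Gamma$-extension* of $H$ adds:

- initial loops $q_1,\dots,q_k$, the *keys*;
- a *probe* $p_{v,\beta,i}$ with in-neighbors $v$ and $q_i$, for all $v\in V(H)$, $\beta\in\{0,1\}$ and $1\le i\le k$;
- a test on $(p_{v,0,i},p_{v,1,j})$ for all $v$ and all $i\ne j$;
- a test on $(p_{v_1,\beta_1,1},\dots,p_{v_s,\beta_s,s})$ for each clause forbidding $(x_{v_1},\dots,x_{v_s})=(\beta_1,\dots,\beta_s)$.

All new vertices have in-degree at most 2. Given local functions for the probes and tests, say that $X\subseteq\{0,1\}^{V(H)}$ *passes* if every test is cut for all $x\in X$ and all key values. Here the probes take the values determined by $x$ and the keys.

**Lemma 9.** *(a) If all members of $X$ satisfy $\Gamma$, then $X$ passes for some local functions.*

*(b) If $X$ passes for some local functions, there is $\theta\in\{0,1\}^{V(H)}$ with the following property. For every $x\in X$, the configuration $x+\theta$ satisfies each clause whose vertices are all non-constant on $X$.*

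*Proof.* (a) Let $p_{v,\beta,i}$ compute $[x_v=\beta]\land x_{q_i}$, and use conjunctions in the tests. Every test then reads a probe of value 0, so it is cut.

(b) Call a probe of $v$ *live at $\gamma$* if it depends on its key when $x_v=\gamma$. Every probe is live at some value. The probes of a test have distinct keys. If they were all live at some $x\in X$, the keys could give them any values, and in particular leave the test uncut. So this never happens.

Let $v$ be non-constant on $X$. For $i\neq j$, the probes $p_{v,0,i}$ and $p_{v,1,j}$ have no common live value. Each is thus live at exactly one value, and these values differ. Since $k\ge3$, these pairs connect all probes of $v$. Hence there is $\theta_v$ such that every $p_{v,\beta,i}$ is live exactly at $\beta+\theta_v$. Put $\theta_v=0$ for the other vertices.

If $x+\theta$ violated a clause on non-constant vertices, all probes of its test would be live at $x$. ∎

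## 6 Complexity lower bound for convergence

We reduce from two standard problems.

> **DQBF**
> **Input:** a CNF formula on universal and existential variables, and a set $D_y$ of universal variables for each existential variable $y$.
> **Question:** can each $y$ be replaced by a function of $D_y$ so that the formula is a tautology?

> **QSAT$_2$**
> **Input:** a 3-DNF formula $T_1\lor\dots\lor T_p$ and a subset $E$ of its variables.
> **Question:** does some assignment of $E$ make the formula a tautology?

The first is NEXPTIME-complete [PRA01] (see [LV11] for the CNF form). The second is $\mathrm{NP}^{\mathrm{NP}}$-complete [S76].

**Lemma 10.** *From an instance of either problem one can construct in polynomial time a digraph $H$, acyclic apart from initial loops, and a clause set $\Gamma$, such that the following hold. Here $h$ ranges over the networks in $F(H)$ with positive initial loops.*

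*(a) For every $h$, every vertex is non-constant on the set $\mathrm{Fix}(h)$ of fixed points.*

*(b) The instance is positive if and only if, for some $h$, all fixed points satisfy $\Gamma$.*

*For QSAT$_2$ we have $\Delta^-(H)\le2$.*

*Proof.* For DQBF, we may assume that clauses are non-empty and have distinct variables. Add a universal variable $s$ to every $D_y$, and add the literal $s$ to every clause. This does not change the answer.

If the answer is positive, we can make the function for $y$ depend on all of $D_y$. Indeed, its half $s=1$ is unconstrained. Let that half be the conjunction of the other variables or the negation of this conjunction, chosen to differ from the half $s=0$.

Let $H$ have an initial loop for each universal variable, and a vertex with in-neighborhood $D_y$ for each $y$. Let $\Gamma$ be the clause set. Both claims follow.

For QSAT$_2$, take an initial loop for each variable. For $e\in E$ add a vertex $y_e$ with sole in-neighbor $e$. For each term $T_j$ add a tree of in-degree at most 2, with root $y_j$, whose leaves are the variables of $T_j$. Let $\Gamma$ consist of the clauses $\neg y_j\lor\lambda$, for the literals $\lambda$ of $T_j$, and the clause $\bigvee_e y_e\lor\bigvee_j y_j$. We may assume that the latter has at least two literals.

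Each vertex computes a read-once composition of functions that depend on all their inputs, which gives (a). At fixed points, $x_{y_e}=x_e+\varepsilon_e$ for some constants $\varepsilon_e$. If $\Gamma$ always holds, then $x_E=\varepsilon$ forces some $y_j$, and so some $T_j$, to be true. Conversely, given a witness $\varepsilon$, let $y_e$ compute $x_e+\varepsilon_e$ and let $y_j$ compute $T_j$. ∎

**Theorem 11.** *Fix $L\ge1$. Given a digraph $G$ with set of initial loops $Z$, it is NEXPTIME-hard to distinguish the following two cases. It is $\mathrm{NP}^{\mathrm{NP}}$-hard when $\Delta^-(G)\le2$.*

- **(Y)** *For some $f\in F(G)$, all periodic points are fixed, and each configuration on $Z$ extends to exactly one of them.*
- **(N)** *Every $f\in F(G)$ has a limit cycle of length divisible by $L$.*

*Proof.* Take $H$ and $\Gamma$ from Lemma 10, and let $G_0$ be the $\Gamma$-extension of $H$. Obtain $G$ by replacing every arc, except the initial loops, by a path of length $2L$.

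Suppose the instance is positive. Use the functions from Lemmas 10(b) and 9(a), positive keys, and copies along the new paths. In a trajectory the initial loops are constant, and they determine all vertices outside the subdivided test cycles. These cycles are cut, so (Y) holds.

Suppose the instance is negative, and let $f\in F(G)$. Subdividing vertices copy or negate their input. Absorb these negations into the next local function, and make the initial loops positive. We obtain $g\in F(G_0)$ such that
$$x_v(t+2L)=g_v(x(t))\qquad(v\in V(G_0))$$
along every orbit of $f$. This also holds for a negative initial loop of $f$, because $2L$ is even.

Let $h$ be the restriction of $g$ to $H$. If $\mathrm{Fix}(h)$ passed, Lemmas 9(b) and 10(a) would give $\theta$ such that all fixed points of $x\mapsto h(x+\theta)+\theta$ satisfy $\Gamma$. This contradicts Lemma 10(b). So some value $z$ of the initial loops leaves a test $c_1,\dots,c_s$ uncut under $g$.

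Start the vertices outside the subdivided test cycles on the trajectory in which the initial loops have value $z$ at time 0. They have value $z$ at all even times, and the probes then have the corresponding values. Thus, for some $\alpha$ and all even $t\geq0$,
$$x_{c_1}(t+2Ls)=x_{c_1}(t)+\alpha .$$
The $Ls$ values $x_{c_1}(0),x_{c_1}(2),\dots,x_{c_1}(2Ls-2)$ are obtained, through bijections of $\{0,1\}$, from the initial values of distinct vertices of the subdivided cycle. So we may choose them freely. Choose $1,0,\dots,0$ if $\alpha=0$, and $0,\dots,0$ if $\alpha=1$.

The sequence $(x_{c_1}(2\tau))_{\tau\ge0}$ then has least period $Ls$ or $2Ls$. The length of the limit cycle reached by the orbit is a period of this sequence, so it is divisible by $L$. ∎

Taking $L=k+1$ proves Theorem 2.

## 7 Complexity lower bounds for $\Lambda\neq\mathbb N^*$

**Theorem 12.** *If $\Lambda\neq\mathbb N^*$ and $\Sigma\subseteq S_\Lambda$ is non-empty and bounded, then Period Piece$(\Lambda,\Sigma)$ is NEXPTIME-hard and 2-Period Piece$(\Lambda,\Sigma)$ is $\mathrm{NP}^{\mathrm{NP}}$-hard.*

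*Proof.* Fix $\sigma\in\Sigma$, and let $K$ bound the number of cycles of the members of $\Sigma$. Both reductions below preserve the condition $\Delta^-\le2$.

**Case 1: every positive integer has a multiple outside $\Lambda$.** Choose $m\notin\Lambda$ divisible by 16 and by all cycle lengths of $\sigma$. Put $M=(2^{m+1+|V(W_\sigma)|})!$, a constant. Given $G$ as in Theorem 7, let $G'$ be the disjoint union of $W_\sigma$ and $2M+K$ copies of $G^{(m)}$. The use of many copies follows [BGKR26].

Suppose $G$ is UFP-dynamic. Use Theorem 8(a) on each copy, and Lemma 5 with $f_e=1$. The periodic points in which all copies are at their fixed point form $\sigma$. All others have period $m\notin\Lambda$. So $G'$ is a positive instance.

Suppose $G$ is not UFP-dynamic, and let $f\in F(G')$ have a point $x$ of period $\ell\in\Lambda$. By Theorem 8(c), $\ell$ divides $M$. Since $\ell$ is the least common multiple of the periods of the parts of $x$, some set of at most $M$ parts already has least common multiple $\ell$. Keep these parts unchanged.

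Each of the at least $M+K$ remaining copies has a point of period dividing $\ell$. If it had only one, that point would be its unique fixed point, contrary to Theorem 8(b). So it has at least two, and these choices are independent.

Therefore $f$ has at least $2^{M+K}$ points of period exactly $\ell$, and more than $K$ limit cycles of length $\ell$. Thus every $f$ has either none or more than $K$ limit cycles with length in $\Lambda$, and $G'$ is a negative instance.

**Case 2: $\Lambda$ contains all multiples of some $L$.** Choose $m\notin\Lambda$, and let $\tau$ be a cyclic permutation of $m$ elements. Given $G$ as in Theorem 11, build $G'$ by adding:

- $K+1$ new initial loops;
- a binary tree with root $e$ whose leaves are all the initial loops;
- a vertex $\bar e$ with sole in-neighbor $e$;
- $W_\sigma$ with its switch identified with $e$, and $W_\tau$ with its switch identified with $\bar e$.

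In case (Y), make the new loops positive, use conjunctions in the tree, and let $\bar e$ negate $e$. If all initial loops are 1, Lemma 5 gives the periodic part $\sigma$. Every other value gives a single limit cycle, of length $m\notin\Lambda$. So $G'$ is a positive instance.

In case (N), let $f\in F(G')$. Its restriction to $G$ has a point of period divisible by $L$. Combine this point with the $2^{K+1}$ configurations of the new loops. These configurations have period at most 2, so the combined points lie on at least $2^K$ limit cycles. By (P1), $f$ has at least $2^K>K$ limit cycles of length divisible by $L$. So $G'$ is a negative instance. ∎

This proves $1\Rightarrow3$ in Theorem 1, and its last sentence. The implication $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ follows from Theorem 3, which we prove next.

## 8 Nilpotent-dynamic digraphs

The *index* of a strong digraph with at least one arc is the greatest common divisor of its cycle lengths. An *ear* of a subgraph $H$ is a walk $p_0p_1\dots p_{k+1}$, with $k\ge0$, whose ends lie in $H$, whose inner vertices are distinct and outside $H$, and whose arcs are not in $H$.

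The case of the next theorem in which $H$ is spanning and has index 1 is due to [GR16], as is the idea of negating an arc in a conjunctive network. The difficulty here is that other arcs may enter the ear.

**Theorem 13.** *Let $G$ be strong, and let $H$ be a strong subgraph with at least one arc. If $H$ has an ear $P$ in $G$ such that $H\cup P$ has the same index as $H$, then $G$ is nilpotent-dynamic.*

*Proof.* Write $P=p_0\dots p_{k+1}$, $a=p_0$ and $b=p_{k+1}$. Let $i$ be the least index in $\{1,\dots,k\}$ such that $p_i$ is reachable from $V(H)$ without the arc $p_{i-1}\to p_i$. If there is none, let $i=k+1$. Put $s_v=1$ for $v\in\{p_i,\dots,p_k\}$, and $s_v=0$ for all other vertices.

Define $f\in F(G)$ as follows, with $u$ ranging over the in-neighbors of the vertex concerned.

- For $v\in V(H)$, $f_v=\bigwedge_u x_u$, except that $x_{p_k}$ is negated in $f_b$.
- For $1\le j<i$, $f_{p_j}=x_{p_{j-1}}\land\bigwedge_{u\ne p_{j-1}}[x_u=s_u]$.
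- For $i\le j\le k$, $f_{p_j}=x_{p_{j-1}}\lor\bigvee_{u\ne p_{j-1}}[x_u=s_u]$.
- For every other $v$, $f_v=\bigwedge_u[x_u\ne s_u]$.

Fix a trajectory, and say that $v$ *rests* if $x_v(t)=s_v$ for all $t$. It suffices to show that every vertex rests.

Choose a spanning out-forest with root set $V(H)$ which, if $i\le k$, avoids the arc $p_{i-1}\to p_i$. It exists by the choice of $i$. We count each vertex among its own descendants.

**Claim A.** *If a vertex rests, so do its descendants. For $1\le j<i$, every in-neighbor $u\ne p_{j-1}$ of $p_j$ is a descendant of $p_j$.*

For $1\le j<i$, every path from $V(H)$ to $p_j$ uses the arc $p_{j-1}\to p_j$. So the parent of $p_j$ is $p_{j-1}$. If $u$ were not a descendant of $p_j$, the forest path to $u$ followed by $u\to p_j$ would avoid that arc. This proves the second assertion.

The first follows by inspecting the last three rules. Indeed, the parent of $p_j$ is $p_{j-1}$ for $j<i$, the parent of $p_i$ is not $p_{i-1}$ if $i\le k$, and $s_{p_{j-1}}=1$ for $i<j\le k$.

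**Claim B.** *The vertex $p_{i-1}$ rests.*

Suppose $x_{p_{i-1}}(t+i-1)=1$. The conjunctions on $P$ give $x_a(t)=1$. The disjunctions give $x_{p_k}(t+k)=1$, and hence $x_b(t+k+1)=0$.

On the other hand, $x_a(t)=1$ forces $x_b(t-\ell)=1$ whenever $H$ has a walk of length $\ell$ from $b$ to $a$. Let $\pi$ be the index of $H$. As $H\cup P$ also has index $\pi$, these lengths are congruent to $-(k+1)$ modulo $\pi$, and all large integers in this class occur. Choose $\ell\equiv-(k+1)$ modulo both $\pi$ and the period of the trajectory. Then $x_b(t+k+1)=1$, a contradiction. This proves Claim B.

Now suppose that $p_j$ rests, with $1\le j<i$. By Claim A, all its in-neighbors other than $p_{j-1}$ rest. So $x_{p_j}(t+1)=x_{p_{j-1}}(t)$, and $p_{j-1}$ rests. Starting from Claim B, we conclude that $a$ rests. The conjunctions on the strong digraph $H$ then make all of $H$ rest, and Claim A makes every vertex rest. ∎

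*Proof of Theorem 3.* A strong digraph with $n$ vertices and $n+\mu$ arcs is built from a cycle by adding $\mu$ ears [BG08]. The index starts at most $n$, and each ear either preserves it or divides it by at least 2. If $\mu>\log_2n$, some ear preserves it, and Theorem 13 applies.

Call a strong digraph on $n$ vertices *thin* if it has at most $n+\log_2n$ arcs. A digraph is nilpotent-dynamic if and only if all its initial strong components are [GR16, Remark 2]. So only the thin initial components matter. They have in-degree at most $1+\log_2n$, so their networks have truth tables of polynomial size. These networks can be enumerated and tested for nilpotency in polynomial space.

For the last assertion we use a diagonalization of the kind behind Watanabe's density theorem [W87]; see also [H07]. Describe a thin digraph by the length of a first cycle and the ends and length of each ear. On at most $N$ vertices, this *code* has $O(\log^2N)$ bits. It is computable in polynomial time and determines the digraph up to isomorphism. Let $Q(G)$ be the set of codes of the thin initial components of $G$.

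Enumerate the Turing machines as $M_1,M_2,\dots$. For $x\in\{0,1\}^n$, let $G_{i,x}$ be the digraph output by $M_i$ on $1^i0x$ within $2^n$ steps, or a single vertex if there is none. Define
$$A=\Big\{1^i0x:\ Q(G_{i,x})\not\subseteq\bigcup_{x'<x}Q(G_{i,x'})\Big\},$$
where $x'$ ranges over the lexicographically smaller words of the same length. Then $A$ is in EXPTIME.

Suppose that $M_i$ reduces $A$ to Nilpotent in polynomial time, and let $n$ be large. Only $2^{O(\log^2n)}<2^n$ codes can occur, so there is a first $x\in\{0,1\}^n$ with $1^i0x\notin A$. All earlier $G_{i,x'}$ are nilpotent-dynamic. Every code in $Q(G_{i,x})$ occurs in one of them, so $G_{i,x}$ is nilpotent-dynamic too. This contradicts $1^i0x\notin A$. ∎

## 9 Complexity lower bounds for $\Lambda=\mathbb N^*$

We first show that prescribing the number of fixed points can force almost all local functions of a network.

Let $N,R\ge1$ and $0\le n\le R$ be given in unary. Let $\mathcal A,\mathcal B$ be circuits on $2R$ inputs such that
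$$\mathcal A(\alpha^R,\eta^R)=\alpha,\qquad \mathcal B(\alpha^R,\eta^R)=\eta\qquad(\alpha,\eta\in\{0,1\}).$$
For a sequence $a$, let $a[t]$ be the *window* of its $R$ values ending at time $t$. Given a delay $D$ and a Boolean function $Y$, a *solution* is a triple of periodic binary sequences satisfying
$$\begin{aligned}y(t)&=Y(b(t-1),a(t-n),\dots,a(t-1)),\\ a(t)&=\mathcal A(a[t-D],y[t-D]),\\ b(t)&=\mathcal B(a[t-D],y[t-D]).\end{aligned}$$

**Lemma 14.** *One can construct in polynomial time a positive multiple $D$ of $N$ and a digraph $G$, with $\Delta^-(G)\le\max(2,n+1)$, such that the following are equivalent.*

1. *$G$ is Period Piece$(\mathbb N^*,\{\mathrm{id}_{256}\})$-dynamic.*
2. *For some $Y$ depending on all its variables, there are exactly four solutions, all constant.*

*Proof.* We build a digraph $H$. It has three initial loops $r_1,r_2,r_3$, the *masks*. It has a vertex $b$ and two paths of copy vertices, the *taps*, $a=a_0\to\dots\to a_{R-1}$ and $y=y_0\to\dots\to y_{R-1}$. The in-neighbors of $y$ are $b,a_0,\dots,a_{n-1}$.

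We evaluate $\mathcal A$ and $\mathcal B$ on the taps in masked form, an idea borrowed from cryptography (compare [ISW03]). Write both circuits with NAND gates. Represent each wire $u$ by three vertices $U_i=u+r_i$. For a tap, $U_i$ is a single XOR gate. For a NAND gate on wires $u,v$, and $\{i,j,k\}=\{1,2,3\}$, use
$$\neg(u\land v)+r_i=(1+r_i)+U_jV_k+r_kU_j+r_jV_k+r_jr_k .$$
The four products are AND gates, and they are added one at a time to $1+r_i$. The vertices $a$ and $b$ compute $U_1+r_1$, where $u$ is the output wire of $\mathcal A$ or $\mathcal B$ respectively. Insert copy vertices so that all paths through this circuit from a tap to $a$ or $b$ have the same length $D$, a multiple of $N$.

Call the vertices other than $y$ and the masks *ordinary*. Each has an *intended function* of one or two in-neighbors. Take these functions, positive masks and the function $Y$ at $y$. Then, for each value of the masks, the trajectories correspond exactly to the solutions.

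**Claim.** *Put $\alpha$ on the taps of $a$, $\eta$ on the taps of $y$, arbitrary values on the masks, and evaluate the intended functions. Over these 32 choices, the in-neighbors of each ordinary vertex take all possible combinations of values.*

Each unmasked wire is a function of $(\alpha,\eta)$ only. The two factors of a product carry different masks. A partial sum is $r_i$ plus a function not involving $r_i$, and the next summand is non-constant and does not involve $r_i$. The first and last XOR gates read, respectively, a pair $(u,r_i)$ and a pair $(u+r_1,r_1)$, with $u=\alpha$ or $u=\eta$. Copies and negations read non-constant values. This proves the claim.

Let $\Gamma$ consist of the clauses, on two or three vertices, stating that each ordinary vertex equals its intended function of its in-neighbors. Let $G$ be the $\Gamma$-extension of $H$ with three keys.

If statement 2 holds, the intended network on $H$ has $8\cdot4=32$ periodic points. They are all fixed and satisfy $\Gamma$. With positive keys and Lemma 9(a), we obtain 256 periodic points on $G$, all fixed.

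Conversely, let $f\in F(G)$ have 256 periodic points, all fixed, and let $h$ be its restriction to $H$. All initial loops are positive. An uncut test has a periodic point that is not fixed, so $\mathrm{Fix}(h)$ passes by (P1). Therefore $h$ has exactly 32 fixed points, and by (P1) it has no other periodic point.

By Lemma 9(b), after conjugating $h$ by $x\mapsto x+\theta$, we may assume that its fixed points satisfy every clause on non-constant vertices.

The only out-neighbor of $b$ in $H$ is $y$, so deleting $a$, $y$ and the masks leaves $H$ acyclic. A fixed point is thus determined by these five bits, which must therefore take all 32 values.

Consider the ordinary vertices in topological order, starting after the five bits and ending with $a$ and $b$. Suppose that the vertices treated before $v$ have their intended functions. By the claim, the in-neighbors of $v$ take all combinations of values on $\mathrm{Fix}(h)$. Since $h_v$ is not constant, $v$ is non-constant on $\mathrm{Fix}(h)$. Its clauses therefore hold, and they force $h_v$ to be the intended function.

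Hence $h$ is the intended network with $Y=h_y$, and statement 2 follows. ∎

*Proof of Theorem 4.* The upper bounds are in Proposition 6. We use the following observation. A periodic sequence with $u(t)=u(t-p)\land u(t-p-1)$, where $p\geq1$, is constant: a single 1 forces the value 1 at all sufficiently early times.

**NEXPTIME-hardness.** Oracle-3-satisfiability is NEXPTIME-complete [BFL91]. Given a formula $\chi$, it asks for a function $O:\{0,1\}^k\to\{0,1\}$ such that
$$\chi\big(w,x^1,x^2,x^3,O(x^1),O(x^2),O(x^3)\big)=1$$
for all $w\in\{0,1\}^l$ and $x^1,x^2,x^3\in\{0,1\}^k$. We may assume $k,l\ge1$.

Put $n=k+2$, $N=3n+l$ and $R=2N$. Let $\mathrm{alarm}(t)$ be 1 if $a[t]$ contains a factor $01x^1\,01x^2\,01x^3\,w$ with $\chi(w,x^1,x^2,x^3,\eta_1,\eta_2,\eta_3)=0$. Here $\eta_i$ is the value of $y$ one step after the last letter of $x^i$. Choose $\mathcal A,\mathcal B$ so that
$$\begin{aligned}a(t)&=a(t-D)\land\big(a(t-D-1)\lor\mathrm{alarm}(t-D)\big),\\ b(t)&=y(t-D)\land y(t-D-1)\land\big[\,a[t-D]\text{ is constant}\,\big].\end{aligned}$$

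Suppose $O$ exists. Let $Y(\beta,c_1c_2x)$ be $O(x)$ if $c_1c_2=01$, the parity of $x$ if $c_1c_2=10$, and $\beta$ if $c_1=c_2$. This function depends on all its variables. The alarm is never raised, so $a$ is constant. Then $y(t)=b(t-1)$, and $b$ is constant too. There are exactly four solutions.

Suppose no $O$ exists, and take any $Y$. The function $x\mapsto Y(0,01x)$ fails on some $(w,x^1,x^2,x^3)$. Let $a$ repeat the word $01x^1\,01x^2\,01x^3\,w$, let $b\equiv0$, and define $y$ from $Y$. The alarm is always raised and $N$ divides $D$, so this is a non-constant solution. Lemma 14 completes the reduction.

**PSPACE-hardness.** It is PSPACE-hard to decide whether a partial map $\Phi$ on $\{0,1\}^k$, given by a circuit, has no periodic point. To see this, let $\Phi$ simulate a polynomial-space machine with a step counter. Let it restart from the initial configuration on acceptance, and be undefined on rejection or overflow. Then $\Phi$ has a periodic point exactly when the machine accepts.

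Encode $u\in\{0,1\}^k$ by the *block* $\langle u\rangle=111\,0u_1\,0u_2\cdots0u_k\,0$, of length $N=2k+4$. A word is *well formed* if it is a factor of a concatenation of blocks. Such a word contains neither $1111$ nor $N$ consecutive zeros. If its length is at least $2N-1$, the markers $111$ determine its division into blocks.

Put $n=0$, $R=3N$ and $b(t)=y(t-D)\land y(t-D-1)$. Define $a(t)$ as follows.

- If $a[t-D]$ is all ones, then $a(t)=1$.
- If $a[t-D]$ is well formed, and time $t-D-N$ lies in a block $\langle u\rangle$ with $\Phi(u)$ defined, then $a(t)$ is the letter in the same position of $\langle\Phi(u)\rangle$.
- Otherwise $a(t)=0$.

The recurrence for $a$ is independent of the one for $(b,y)$. The latter always has a periodic solution, and it has exactly two, both constant, when $Y$ is the identity. By Lemma 14, it remains to show that the recurrence for $a$ has a non-constant periodic solution exactly when $\Phi$ has a periodic point.

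Given a limit cycle of $\Phi$, write the block of each of its successive points $(D+N)/N$ times. This is a non-constant solution.

Conversely, let $a$ be a non-constant periodic solution. Suppose its longest run of zeros has length $z\ge N$. The $z+N+1$ consecutive windows that meet this run in at least $N$ positions all produce 0, giving a longer run. So $a$ never has $N$ consecutive zeros.

A factor of length $2N$ that is neither all ones nor well formed would make $N+1$ consecutive windows produce 0. So every such factor is of one of these two kinds. Consecutive factors overlap in $2N-1$ letters and must be of the same kind. As $a$ is not constant, they are all well formed, and their divisions into blocks agree. Thus $a$ is a concatenation of blocks.

If $\Phi(u)$ were undefined for one of these blocks $\langle u\rangle$, it would produce $N$ consecutive zeros. So each block $\langle u\rangle$ is followed, $D+N$ steps later, by $\langle\Phi(u)\rangle$. Hence $\Phi$ can be iterated forever from $u$, and it has a periodic point. Since $n=0$, the digraph constructed has $\Delta^-\le2$. ∎

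## References

[BFL91] L. Babai, L. Fortnow, C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Computational Complexity* 1, 1991.

[BG08] J. Bang-Jensen, G. Gutin. *Digraphs: Theory, Algorithms and Applications*, 2nd edition. Springer, 2008.

[BDPR22] F. Bridoux, A. Durbec, K. Perrot, A. Richard. Complexity of fixed point counting problems in Boolean networks. *Journal of Computer and System Sciences*, 2022.

[BGKR26] F. Bridoux, M. Gadouleau, D. C. Kutner, A. Richard. Period Piece: NEXPTIME-complete problems on digraphs via Boolean network dynamics. arXiv:2610.16561, 2026.

[G20] M. Gadouleau. On the influence of the interaction graph on a finite dynamical system. *Natural Computing* 19, 2020. Numbering as in arXiv:1805.12247.

[GR16] M. Gadouleau, A. Richard. Simple dynamics on graphs. *Theoretical Computer Science* 628, 2016. Numbering as in arXiv:1503.04688.

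[H07] J. M. Hitchcock. Online learning and resource-bounded dimension: Winnow yields new lower bounds for hard sets. *SIAM Journal on Computing* 36, 2007.

[ISW03] Y. Ishai, A. Sahai, D. Wagner. Private circuits: securing hardware against probing attacks. *CRYPTO*, 2003.

[LV11] P. Lohmann, H. Vollmer. Complexity results for modal dependence logic. arXiv:1104.0607, 2011.

[PRA01] G. Peterson, J. Reif, S. Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. *Computers & Mathematics with Applications* 41, 2001.

[R80] F. Robert. Itérations sur des ensembles finis et automates cellulaires contractants. *Linear Algebra and its Applications* 29, 1980.

[S76] L. J. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science* 3, 1976.

[W87] O. Watanabe. Polynomial time reducibility to a set of small density. *Structure in Complexity Theory*, 1987.
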